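# A short proof that analytic and Reidemeister torsion agree for representations in finite type Hilbert modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed manifold of odd dimension and $\mathcal W$ an orthogonal representation of $\pi_1(M)$ on a Hilbert module of finite type over a finite von Neumann algebra. Burghelea, Friedlander, Kappeler and McDonald proved that the analytic and Reidemeister torsions of $(M,\mathcal W)$ agree when the pair is of determinant class. We give a short heat equation proof, by carrying out Witten's deformation in a metric for which the Morse function has unit gradient away from its critical points. The Cheeger–Müller theorem is not assumed and is recovered as a special case. Determinant class is needed only to make the two torsions real numbers.

## 0. Introduction

This paper gives a short proof of the main theorem of [BFKM]. That theorem contains the equality of $L_2$-analytic and $L_2$-Reidemeister torsion, as well as the theorem of Cheeger [Ch] and Müller [Mü]. We begin with the definitions, which are those of [BFKM].

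Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$. A *generalized triangulation* $\tau=(h,g')$ consists of a function $h$ and a metric $g'$ such that:

- **(T1)** $h$ is Morse, and its value at each critical point is the index of that point;
- **(T2)** the flow of $-\operatorname{grad}_{g'}h$ is Morse–Smale;
- **(T3)** each critical point, of index $q$ say, is the centre of a chart $y$ in which $g'$ is Euclidean and
$$h=q-\tfrac12(y_1^2+\dots+y_q^2)+\tfrac12(y_{q+1}^2+\dots+y_n^2).$$

We write $m_q$ for the number of critical points of index $q$, and $W^-_x$ for the unstable manifold of $x$, with a chosen orientation.

Let $\mathcal A$ be a finite von Neumann algebra with a fixed trace. Let $\mathcal W$ be an $\mathcal A$-Hilbert module of finite type on which $\pi_1(M)$ acts by $\mathcal A$-linear isometries. Traces, dimensions and determinants are taken in the von Neumann sense, and $l=\dim\mathcal W$.

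The associated flat bundle $\mathcal E\to M$ gives two complexes. One is the de Rham complex $(\Omega,d)$ of $\mathcal E$-valued forms, with Laplacian $\Delta$. The other is the cellular complex $(\mathcal C,\delta)$, where $\mathcal C^q=\bigoplus_{\operatorname{ind}x=q}\mathcal E_x$, with Laplacian $\Delta^{\rm comb}$. Integration over the cells $W^-_x$ is a cochain map $\operatorname{Int}:\Omega\to\mathcal C$. Let $P_{\mathcal C}$ be the orthogonal projector onto $\ker\Delta^{\rm comb}$. Then $P_{\mathcal C}\operatorname{Int}$ maps $\ker\Delta$ isomorphically onto $\ker\Delta^{\rm comb}$ ([Do]; this will also come out of the proof). Its inverse is denoted by $\theta$.

Let $\mathbf D\supset\mathbb R$ be the space of real analytic functions of $\lambda>0$, modulo those tending to $0$ as $\lambda\to0$. With zeta-regularized determinants and $\beta_q=\dim\ker\Delta_q$, the element $\log T_{\rm an}\in\mathbf D$ is the class of
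$$\tfrac12\sum_q(-1)^{q+1}q\,\big(\log\det(\Delta_q+\lambda)-\beta_q\log\lambda\big).$$
The same formula for $\Delta^{\rm comb}$ defines $\log T_{\rm comb}$. Finally,
$$\log T_{\rm met}=\tfrac12\sum_q(-1)^q\log\det\theta_q^*\theta_q,\qquad \log T_{\rm Re}=\log T_{\rm comb}+\log T_{\rm met}.$$

The pair $(M,\mathcal W)$ is of *determinant class* if $\int_{0+}^1\log\xi\,dN_q(\xi)>-\infty$ for all $q$. Here $N_q$ is the spectral counting function of $\Delta_q^{\rm comb}$ for some $\tau$, or of $\Delta_q$ for some $g$; either condition will do for us. The regular representation $\mathcal W=l_2(\pi_1(M))$ gives the $L_2$-torsions.

**Theorem 1** ([BFKM]). *On a closed odd-dimensional manifold of determinant class, the $L_2$-analytic and $L_2$-Reidemeister torsions are equal positive real numbers, for all $g$ and $\tau$.*

This is a special case of the following statement, which is the one we prove.

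**Theorem 2.** *Let $M$ be closed and of odd dimension, and let $\mathcal W$ be as above. For every metric $g$ and every generalized triangulation $\tau$,*
$$\log T_{\rm an}(M,g,\mathcal W)=\log T_{\rm Re}(M,g,\tau,\mathcal W)\quad\text{in }\mathbf D .$$
*If $(M,\mathcal W)$ is of determinant class, both sides are real numbers.*

Under the determinant class hypothesis this is Theorem 2 of [BFKM]. That hypothesis was removed, in other formulations, in [BFK2], [BCFM] and [Zh].

Some comments on the earlier proofs are in order. The proof in [BFKM] builds on [BFK1]. It uses a pseudodifferential calculus over $\mathcal A$, a Mayer–Vietoris formula for determinants, and expansions of determinants of boundary problems with a parameter. It also uses product formulas, duality and subdivision invariance for the torsions. The paper [BFK2] treats the large spectrum in the same way, and [BCFM] relies on [BFK2]. The proof in [Zh] extends the method of Bismut and Zhang [BZ1], which uses local index theory.

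The shortest earlier argument known to us, and the closest to ours, is Braverman's [Br], for finite-dimensional $\mathcal W$. It avoids the Mayer–Vietoris formula. It quotes the expansion of determinants of operators elliptic with parameter, a uniform bound for the large eigenvalues, the asymptotics of the small torsion, the topological invariance of both torsions, and the product formula.

None of these results is quoted here. Besides basic Hilbert space and elliptic theory, we use the classical small-time expansion of a heat kernel, finite propagation speed, the harmonic oscillator, and standard Morse theory. The proof has three steps.

1. One variation formula shows that $\mathcal R=2(\log T_{\rm an}-\log T_{\rm Re})$ is unchanged by a change of metric or by Witten's deformation [Wi]. The same formula disposes of the small spectrum.
2. We choose the metric so that $|dh|=1$ away from the critical points. There the Witten Laplacian is $\Delta+tL+t^2$, so the factor $e^{-st^2}$ splits off from its heat operator. As a result this region contributes an odd polynomial in $t$, up to $o(1)$. The contribution of a critical point depends only on its index, and we never compute it.
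3. Consequently $\mathcal R$ is a universal linear function of the numbers $l\,m_q$. Creating a pair of critical points on $S^n$ does not change $\mathcal R$, so this function vanishes whenever $\sum(-1)^qm_q=0$.

Much of this is inherited. Splitting the spectrum, comparing manifolds with the same critical points, creating pairs of critical points and exploiting $t\mapsto-t$ all come from [BFK1], [BFKM] and [Br]. The variation formula is that of Ray and Singer [RS]; see [Lo], [Ma] for the von Neumann setting. Section 3 is a version of the analysis in [HS], [BZ2, §6] and [BFKM, §5], and Lemma 1.1 uses the method of [CGT]. Away from the critical points our metric is the Agmon metric, which serves in [HS] to measure decay. What we believe to be new is using that metric to define the Laplacian, the resulting Lemma 4.1, and the linear comparison in Corollary C, in which the fundamental group and the algebra may vary.

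Section 1 contains the analytic preliminaries and Section 2 the variation formula. Section 3 treats the small spectrum. Section 4 treats the large spectrum and proves Theorem 2. From now on $n$ is odd.

## 1. Traces and heat operators in the von Neumann sense

### 1.1 Traces and finite parts

We write $\mathsf N$ for the operator equal to $q$ in degree $q$, and $\operatorname{Str}K=\operatorname{Tr}((-1)^{\mathsf N}K)$. For a positive invertible morphism $K$ of a module of finite type, $\log\det K=\operatorname{Tr}\log K$. For a smooth family of such morphisms [FK],
$$\partial_u\operatorname{Tr}\log K_u=\operatorname{Tr}(K_u^{-1}\dot K_u).\tag{1.1}$$

Call a continuous function $F$ on $(0,\infty)$ *admissible* if $F(s)=\sum_{j=0}^J F_js^{-j/2}+O(s^{1/2})$ as $s\to0$. For such $F$ define, by analytic continuation,
$$\operatorname{f.p.}\!\int_0^SF\,\frac{ds}s=\frac{d}{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^Ss^{z-1}F(s)\,ds .$$
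This is the ordinary integral if all $F_j$ vanish. For $F=1$ it equals $\log S+\gamma$, where $\gamma$ is Euler's constant. The value for $S=\infty$ is defined as the limit, when that exists.

If $\Phi$ and $s\Phi'$ are admissible, integration by parts gives
$$\operatorname{f.p.}\!\int_0^S s\Phi'(s)\,\frac{ds}s=\Phi(S)-\Phi_0 .\tag{1.2}$$
If the right side below exists, then
$$\lim_{\lambda\downarrow0}\ \operatorname{f.p.}\!\int_0^\infty e^{-\lambda s}F\,\frac{ds}s=\operatorname{f.p.}\!\int_0^\infty F\,\frac{ds}s .\tag{1.3}$$
This follows from Taylor's formula on $(0,1]$ and Abel's theorem on $[1,\infty)$.

### 1.2 Heat operators on flat bundles of Hilbert modules

Consider $A=\Delta+Z$, where $Z$ is a smooth, symmetric, degree-preserving endomorphism of $\Lambda T^*M$. We use the following classical fact [BGV, Chapter 2].

**(H)** *For $\mathcal W=\mathbb R$, the kernel of $e^{-sA}$ has an expansion $\sum_{j\ge0}a_j(x)s^{j-n/2}$ on the diagonal as $s\to0$. It is uniform in $x$ and in compact smooth families of $(g,Z)$. The coefficient $a_j(x)$ is determined by the germ of $A$ at $x$.*

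Now let $\mathcal W$ be arbitrary, and assume that $A\ge0$ both for $\mathcal W$ and for $\mathbb R$. In a flat local trivialization, $A$ acts separately on the components of a form in an orthonormal basis of the Hilbert space $\mathcal W$. Summing squares over components, the usual elliptic estimates and Sobolev inequalities remain valid. Put $\mu=1+\|Z\|_{C^{2n}}$. Iterating the estimate $\|\omega\|_{H^{k+2}}\le C\|(1+\Delta)\omega\|_{H^k}$ gives
$$\sup|\omega|\le C\|\omega\|_{H^{2n}}\le C\mu^n\|(1+A)^n\omega\| .\tag{1.4}$$

Thus, for a rapidly decreasing Borel function $\phi$, the operator $\phi(A)$ is smoothing. Its kernel is $\operatorname{ev}_x\phi(A)\operatorname{ev}_y^*$, where $\operatorname{ev}_x$ is evaluation at $x$, and the norm of the kernel is at most
$$C\mu^{2n}\sup_{\xi\ge0}(1+\xi)^{2n}|\phi(\xi)| .\tag{1.5}$$
As in [At], an $\mathcal A$-linear smoothing operator with kernel $k$ has the finite trace $\int_M\operatorname{Tr}k(x,x)$. Under the trace it commutes with $\mathcal A$-linear smoothing and differential operators.

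**Lemma 1.1.** *Let $\varepsilon>0$ be less than the injectivity radius. The kernel $k_s$ of $e^{-sA}$ satisfies*
$$k_s(x,x)=\kappa_s(x)\otimes1+O(\mu^{2n}e^{-c/s}),\qquad 0<s\le1 .$$
*Here $\kappa_s(x)\in\operatorname{End}\Lambda T_x^*M$ depends only on $s$, $\varepsilon$ and the restriction of $(g,Z)$ to the ball $B(x,\varepsilon)$. In particular it does not depend on $\mathcal W$. The constants are independent of $Z$ and locally uniform in $g$.*

*Proof.* Fix an even cutoff $\psi$, equal to $1$ near $0$ and supported in $[-\varepsilon/2,\varepsilon/2]$, and put
$$\phi_s(\xi)=(4\pi s)^{-1/2}\int\psi(v)\,e^{-v^2/4s}\cos(v\sqrt\xi)\,dv .$$
Without $\psi$ this would be $e^{-s\xi}$. Integration by parts therefore gives $(1+\xi)^{2n}|e^{-s\xi}-\phi_s(\xi)|\le Ce^{-c/s}$. By (1.5) we may replace $e^{-sA}$ by $\phi_s(A)$.

By the energy estimate, solutions of $(\partial_v^2+A)\omega=0$ are determined by their initial data and propagate with speed one, whatever $Z$ is. Suppose $\omega$ is supported in $B(x,\varepsilon/2)$ and $|v|\le\varepsilon/2$. Then $\cos(v\sqrt A)\omega$ is found by solving the wave equation inside $B(x,\varepsilon)$. On this ball $\mathcal E$ is trivial and the equation acts on each component separately. So the kernel of $\phi_s(A)$ at $(x,x)$ has the stated form. $\diamondsuit$

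Apply the lemma to both $\mathcal W$ and $\mathbb R$, and use (H). Since $n$ is odd, we obtain for every smooth endomorphism $\alpha$ of $\Lambda T^*M$:
$$\operatorname{Tr}(\alpha e^{-sA})\ \text{ is admissible, with constant term }0 .\tag{1.6}$$
This holds uniformly in compact smooth families.

## 2. The torsions and their dependence on the scalar product

### 2.1 A variation formula

For a metric $g$ and a function $f$, give $\Omega$ the scalar product
$$\int_M\langle\omega,\omega'\rangle_g\,e^{-2f}\,d\mathrm{vol}_g .\tag{2.1}$$
Multiplication by $e^{-f}$ is an isometry onto the unweighted space. It carries $d$ to $e^{-f}de^f$, and the Laplacian to the Witten Laplacian
$$\Delta+L_f+|df|^2,\qquad L_f=\sum_{i,j}\nabla^2f(e_i,e_j)\,[e^i\wedge,\iota_{e_j}] ,\tag{2.2}$$
where $(e_i)$ is an orthonormal frame. So Section 1.2 applies to the Laplacian of (2.1).

We treat two situations together. In each there is a fixed complex with scalar products $\langle\cdot,\cdot\rangle_u=\langle G_u\cdot,\cdot\rangle_0$, $0\le u\le1$.

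- **(i)** The complex is of finite type, and $G_u$ is a smooth family of positive, invertible, degree-preserving morphisms.
- **(ii)** The complex is $(\Omega,d)$, and the scalar products (2.1) come from a smooth family $(g_u,f_u)$. Then $G_u$ is an endomorphism of $\Lambda T^*M$.

Let $\Delta_u$ be the Laplacian, $\mathcal H_u$ its kernel, and $P_u$ the $u$-orthogonal projector onto $\mathcal H_u$. Put $\Theta_u(s)=\operatorname{Str}(\mathsf Ne^{-s\Delta_u})$.

**Proposition 2.1.** (1) *The map $P_u:\mathcal H_0\to\mathcal H_u$ is an isomorphism with inverse $P_0$. For $\omega\in\mathcal H_0$, the difference $\omega-P_u\omega$ is a limit of coboundaries, in the $C^\infty$ topology in case* (ii).

(2) *Let $\theta_0:H\to\mathcal H_0$ be an isomorphism of graded Hilbert modules, and put $\theta_u=P_u\theta_0$. Then*
$$\operatorname{f.p.}\!\int_0^\infty(\Theta_1-\Theta_0)\frac{ds}s=\operatorname{Str}\log\theta_1^*\theta_1-\operatorname{Str}\log\theta_0^*\theta_0-\eta ,$$
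*where $\eta=\operatorname{Str}\log G_1$ in case* (i) *and $\eta=0$ in case* (ii). *In particular, the integral converges at infinity.*

*Proof.* (1) Let $\omega$ be a cocycle, smooth in case (ii). Then
$$\omega-e^{-S\Delta_u}\omega=d\int_0^Sd_u^*e^{-s\Delta_u}\omega\,ds .$$
As $S\to\infty$, the left side tends to $\omega-P_u\omega$ in every Sobolev norm. Let $\mathcal B$ be the closure of the coboundaries in the Hilbert norm; it does not depend on $u$. Since $\mathcal H_u$ is $u$-orthogonal to $\mathcal B$, we get $P_u\omega=\omega-\Pi_u\omega$, where $\Pi_u$ is the $u$-orthogonal projector onto $\mathcal B$. This gives (1).

(2) Put $\alpha_u=G_u^{-1}\dot G_u$. The formula $\Pi_u=(\Pi_0G_u|_{\mathcal B})^{-1}\Pi_0G_u$ shows that $\theta_u$ is smooth in $u$ in the operator norm. Its derivative takes values in $\mathcal B$, hence is $u$-orthogonal to $\mathcal H_u$. Therefore
$$\partial_u\langle\theta_ua,\theta_ub\rangle_u=\langle\alpha_u\theta_ua,\theta_ub\rangle_u .$$
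So $K_u=\theta_u^*\theta_u$ satisfies $K_u^{-1}\dot K_u=\theta_u^{-1}P_u\alpha_u\theta_u$, and (1.1) gives
$$\partial_u\operatorname{Str}\log\theta_u^*\theta_u=\operatorname{Str}(\alpha_uP_u).\tag{2.3}$$

Next we use Duhamel's formula
$$e^{-s\Delta_u}-e^{-s\Delta_v}=-\int_0^se^{-(s-\sigma)\Delta_u}(\Delta_u-\Delta_v)e^{-\sigma\Delta_v}\,d\sigma .$$
In case (ii), both heat factors are uniformly bounded on each Sobolev space. One of them has time at least $s/2$ and so is uniformly smoothing. Hence the heat kernel is Lipschitz in $u$ in every $C^k$ norm, and we may take traces, divide by $u-v$ and pass to the limit. In both cases we obtain $\dot\Theta_u=-s\operatorname{Str}(\mathsf N\dot\Delta_ue^{-s\Delta_u})$.

From $d_u^*=G_u^{-1}d_0^*G_u$ we get $\dot\Delta=dX+Xd$ with $X=d^*\alpha-\alpha d^*$. Using $[\mathsf N,d]=d$ and cyclicity of the trace,
$$\operatorname{Str}(\mathsf N\dot\Delta e^{-s\Delta})=\operatorname{Str}(dXe^{-s\Delta})=\operatorname{Str}(\alpha\Delta e^{-s\Delta}).$$
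Integrating over $u$ gives
$$\Theta_1-\Theta_0=s\Phi'(s),\qquad\Phi(s)=\int_0^1\operatorname{Str}(\alpha_ue^{-s\Delta_u})\,du .$$

The constant term $\Phi_0$ equals $\eta$, by (1.1) in case (i) and by (1.6) in case (ii). At the other end,
$$|\operatorname{Str}(\alpha_u(e^{-s\Delta_u}-P_u))|\le\|\alpha_u\|\operatorname{Tr}(e^{-s\Delta_u}-P_u).$$
The right side decreases to $0$ as $s\to\infty$, and at $s=1$ it is bounded in $u$. By dominated convergence, $\Phi(\infty)=\int_0^1\operatorname{Str}(\alpha_uP_u)\,du$. Now apply (1.2) and (2.3). $\diamondsuit$

### 2.2 The relative torsion

We need the following facts about a generalized triangulation ([La]; see also [HL]). The manifolds $W_x^-$ have finite volume, they are the cells of a CW decomposition of $M$, and integration over them is a cochain map. Applied to components on the universal cover, this shows that $\operatorname{Int}:\Omega\to\mathcal C$ is a cochain map with $\|\operatorname{Int}\omega\|\le C\sup|\omega|$.

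Let $\Theta_{\mathcal C}(s)=\operatorname{Str}(\mathsf Ne^{-s\Delta^{\rm comb}})$, and let $\Theta_{g,f}$ be the corresponding function for the scalar product (2.1). Let $\theta_{g,f}$ be the inverse of $P_{\mathcal C}\operatorname{Int}$ on the harmonic forms of (2.1). Define
$$\mathcal R(g,f)=\operatorname{f.p.}\!\int_0^\infty(\Theta_{g,f}-\Theta_{\mathcal C})\frac{ds}s-\operatorname{Str}\log\theta_{g,f}^*\theta_{g,f} .$$
We say that $\mathcal R(g,f)$ *exists* if $\theta_{g,f}$ exists and the integral converges at infinity.

**Proposition 2.2.** *If $\mathcal R(g,f)$ exists for one pair $(g,f)$, it exists for all pairs and always has the same value $\mathcal R=\mathcal R(M,\tau,\mathcal W)$. In that case, for every $g$,*
$$2(\log T_{\rm an}-\log T_{\rm Re})=\mathcal R\quad\text{in }\mathbf D .$$

*Proof.* Join two pairs by a segment $(g_u,f_u)$. For $\omega\in\mathcal H_0$, Proposition 2.1(1) shows that $\operatorname{Int}(\omega-P_u\omega)$ is a limit of coboundaries, so it is killed by $P_{\mathcal C}$. Hence $\theta_{g_u,f_u}=P_u\theta_{g_0,f_0}$, and Proposition 2.1(2) gives the first assertion.

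For either Laplacian, the Mellin transform gives
$$\log\det(\Delta_q+\lambda)-\beta_q\log\lambda=-\operatorname{f.p.}\!\int_0^\infty e^{-\lambda s}\big(\operatorname{Tr}e^{-s\Delta_q}-\beta_q\big)\frac{ds}s .\tag{2.4}$$
The two complexes have the same $\beta_q$, because $\theta$ is an isomorphism. So $2(\log T_{\rm an}-\log T_{\rm comb})$ is the class of $\operatorname{f.p.}\!\int_0^\infty e^{-\lambda s}(\Theta_{g,0}-\Theta_{\mathcal C})\,ds/s$. Now use (1.3). $\diamondsuit$

## 3. The small spectrum of Witten's deformation

Proposition 2.2 leaves us free to choose the metric. Take $r>0$ so small that $\{|dh|_{g'}\le4r\}$ is a disjoint union of balls $\{|y|\le4r\}$ in the charts (T3). Fix a smooth positive function $\rho$, depending only on $r$, with $\rho(v)=1$ for $v\le r$ and $\rho(v)=v$ for $v\ge2r$. Set
$$g=\rho(|dh|_{g'})^2\,g' .$$
This metric has two properties.

- **(G1)** On the ball $|y|\le4r$ about a critical point of index $q$, the pair $(g,h)$ depends only on $n$, $q$ and $r$. The metric is Euclidean for $|y|\le r$.
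- **(G2)** Outside the balls $|y|<2r$ we have $|dh|_g=1$.

The cells $W_x^-$ remain those of $g'$.

Take $f=th$ with $t$ large, and work in the unweighted picture (2.2), writing $L=L_h$ and
$$\Delta_t=\Delta+tL+t^2|dh|^2 .$$
Let $Q$ be the spectral projector of $\Delta_t$ for $[0,1]$. Its range $\Omega_{\rm sm}$ consists of smooth forms and is invariant under $e^{-th}de^{th}$ and its adjoint. Split $\Theta_{g,th}=\Theta_{\rm sm}+\Theta_{\rm la}$ according to $1=Q+(1-Q)$.

**Theorem A.** *For large $t$, the spectrum of $\Delta_t$ misses $(1,t/2]$, and $\dim\Omega^q_{\rm sm}=l\,m_q$. The number $\mathcal R$ exists, and as $t\to\infty$,*
$$\mathcal R=\operatorname{f.p.}\!\int_0^\infty\Theta_{\rm la}\frac{ds}s+l\sum_q(-1)^qm_q\Big(2qt+\frac{n-2q}2\log\frac t\pi\Big)+o(1).$$

On the ball $|y|<r$ about a critical point $x$ of index $q$, the operator $\Delta_t$ is the harmonic oscillator
$$\sum_i\big(-\partial_i^2+t^2y_i^2\mp t\,[dy_i\wedge,\iota_{\partial_i}]\big),$$
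with the upper sign for $i\le q$. On $\mathbb R^n$ its spectrum is $\{0,2t,4t,\dots\}$. Its kernel is $\omega_x\otimes\mathcal E_x$, where
$$\omega_x=\pm(t/\pi)^{n/4}e^{-t|y|^2/2}\,dy_1\wedge\dots\wedge dy_q$$
has norm one. We choose the sign to match the orientation of $W^-_x$.

Choose smooth functions with $\chi_0^2+\sum_x\chi_x^2=1$, where $\chi_x$ is supported in $|y|<r$ and equals $1$ near $x$. Define $J:\mathcal C\to\Omega$ by $Jv=\chi_x\omega_x\otimes v$ for $v\in\mathcal E_x$. Away from $x$, the form $\omega_x$ and its derivatives are exponentially small. Hence
$$J^*J=1+O(e^{-ct}),\qquad\|\Delta_t^kJ\|=O(e^{-ct})\quad\text{for each }k\ge1.\tag{3.1}$$

**Lemma 3.1.** *For large $t$, the spectrum of $\Delta_t$ misses $(1,t/2]$, the map $QJ:\mathcal C\to\Omega_{\rm sm}$ is an isomorphism, and $\sup|QJv-Jv|\le Ce^{-ct}\|v\|$.*

*Proof.* The localization formula [CFKS, §3.1], obtained by computing $[\chi_i,[\chi_i,\Delta_t]]$, reads
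$$\langle\Delta_t\omega,\omega\rangle=\sum_i\langle\Delta_t\chi_i\omega,\chi_i\omega\rangle-\sum_i\big\||d\chi_i|\,\omega\big\|^2 ,$$
where $i$ runs over $0$ and the critical points. For large $t$ the term with $\chi_0$ is at least $2t\|\chi_0\omega\|^2$, because $|dh|$ is bounded below on the support of $\chi_0$. By the spectrum of the oscillator, the term with $\chi_x$ is at least $2t(\|\chi_x\omega\|^2-|(J^*\omega)_x|^2)$. So for large $t$,
$$\langle\Delta_t\omega,\omega\rangle+2t\|J^*\omega\|^2\ge t\|\omega\|^2 .\tag{3.2}$$

Let $Q'$ be the spectral projector for $(1,t/2]$. Then $\|J^*Q'\|=\|Q'J\|\le\|\Delta_tJ\|=O(e^{-ct})$. For $\omega$ in the range of $Q'$, (3.2) therefore forces $\omega=0$.

Next, $\|(1+\Delta_t)^n(1-Q)J\|\le2^n\|\Delta_t^nJ\|=O(e^{-ct})$. The uniform estimate follows from (1.4), since $\mu=O(t^2)$.

In particular $(QJ)^*QJ=1+O(e^{-ct})$, so $QJ$ is injective with closed range. If $\omega\in\Omega_{\rm sm}$ is orthogonal to this range, then $J^*\omega=0$. By (3.2) we get $\|\omega\|^2\ge t\|\omega\|^2$, so $\omega=0$. $\diamondsuit$

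**Lemma 3.2.** *For large $t$, the cochain map $I=\operatorname{Int}\circ\,e^{th}:\Omega_{\rm sm}\to\mathcal C$ is an isomorphism. On $\mathcal C^q$,*
$$II^*=e^{2qt}(t/\pi)^{(n-2q)/2}\big(1+O(e^{-ct})\big).$$

*Proof.* Let $x$ have index $q$, and let $v\in\mathcal C^q$. By (T1), $e^{t(h-q)}\le1$ on $W_x^-$. By Lemma 3.1 we may therefore replace $QJv$ by $Jv$ in $\int_{W_x^-}e^{t(h-q)}QJv$, with error $O(e^{-ct})\|v\|$.

The part of $W^-_x$ on which $h>q-r^2/2$ is the coordinate disc $D=\{|y|<r,\ y_{q+1}=\dots=y_n=0\}$. The rest of $W^-_x$ thus contributes $O(e^{-ct})\|v\|$. The disc contributes
$$(t/\pi)^{n/4}\int_D\chi_xe^{-t|y|^2}dy\ \cdot v_x=\big((t/\pi)^{(n-2q)/4}+O(e^{-ct})\big)v_x .$$
Hence $I\,QJ=e^{qt}(t/\pi)^{(n-2q)/4}(1+O(e^{-ct}))$ on $\mathcal C^q$. Since $QJ$ is an isomorphism with $(QJ)^*QJ=1+O(e^{-ct})$, the lemma follows. $\diamondsuit$

*Proof of Theorem A.* The first sentence follows from Lemma 3.1.

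Transport the scalar product of $\Omega_{\rm sm}$ to $\mathcal C$ by $I$. This gives $G_1=(II^*)^{-1}$, which we join linearly to $G_0=1$. Apply Proposition 2.1 in case (i), with $\theta_0$ the identity of $\ker\Delta^{\rm comb}$. Part (1) shows that $\theta_{g,th}$ exists and corresponds to $\theta_1$. Part (2) gives
$$\int_0^\infty(\Theta_{\rm sm}-\Theta_{\mathcal C})\frac{ds}s=\operatorname{Str}\log\theta_{g,th}^*\theta_{g,th}+\operatorname{Str}\log II^* .$$
The function $\Theta_{\rm la}$ decays exponentially as $s\to\infty$. So $\mathcal R(g,th)$ exists and equals $\operatorname{f.p.}\!\int_0^\infty\Theta_{\rm la}\,ds/s+\operatorname{Str}\log II^*$. Now use Lemma 3.2 and Proposition 2.2. $\diamondsuit$

## 4. The large spectrum and the proof of Theorem 2

### 4.1 Asymptotics of the large part

Let $\mathcal O$ be the vector space of functions of large $t$ of the form $p(t)+o(1)$, where $p$ is an odd polynomial. *The only constant function in $\mathcal O$ is zero.*

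Let $Y$ be the complement of the balls $|y|<3r$. Choose $\varepsilon>0$, smaller than the injectivity radius of $g$, such that the $\varepsilon$-neighbourhood of $M\setminus Y$ lies in the balls $|y|<4r$ and the $\varepsilon$-neighbourhood of $Y$ misses the balls $|y|<2r$.

**Theorem B.** *There are functions $c_q(t)$, depending only on $n$, $q$, $r$ and $\varepsilon$, such that*
$$\operatorname{f.p.}\!\int_0^\infty\Theta_{\rm la}\frac{ds}s-l\sum_qm_q\,c_q(t)\ \in\ \mathcal O .$$

Put $s_0=t^{-1/2}$ and $w=(-1)^{\mathsf N}(\mathsf N-n/2)$. We first isolate the contribution of $Y$. The following lemma concerns real-valued forms and ordinary traces.

**Lemma 4.1.** *Let $F(s,t)=\operatorname{Tr}(1_Y\,w\,e^{-s(\Delta+tL)})$. Then*
$$\operatorname{f.p.}\!\int_0^{s_0}e^{-st^2}F(s,t)\frac{ds}s\ \in\ \mathcal O .$$

*Proof.* By (H), for each fixed $t\in\mathbb R$,
$$F(s,t)=\sum_{j=0}^nb_j(t)\,s^{j-n/2}+O(s^{n/2+1}),\tag{4.1}$$
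where $b_j(t)$ is the integral over $Y$ of a local expression.

The locally defined Hodge star commutes with $\Delta$. It anticommutes with $L$, because conjugation by it takes $[e^i\wedge,\iota_{e_j}]$ to $-[e^j\wedge,\iota_{e_i}]$. It commutes with $w$, because $n$ is odd. Hence
$$b_j(-t)=b_j(t).$$

To control the dependence on $t$, use the Dyson series
$$e^{-s(\Delta+tL)}=\sum_{k\ge0}(-st)^k\int e^{-\sigma_0s\Delta}Le^{-\sigma_1s\Delta}\cdots Le^{-\sigma_ks\Delta}\,d\sigma .$$
The integral is over the simplex $\sigma_i\ge0$, $\sum\sigma_i=1$, of volume $1/k!$. By Hölder's inequality, for $s\le1$ the integrand has trace norm at most $\|L\|^k\operatorname{Tr}e^{-s\Delta}\le C\|L\|^ks^{-n/2}$. So if $\tilde F$ is the contribution to $F$ of the terms with $k\le n$, then
$$|F-\tilde F|\le C|t|^{n+1}s^{n/2+1}e^{Cs|t|}.$$

In particular $\tilde F$ also satisfies (4.1) for each fixed $t$. But $\tilde F$ is a polynomial of degree at most $n$ in $t$. Lagrange interpolation at $t=0,1,\dots,n$ shows that each $b_j$ is a polynomial, and that the remainder in (4.1) for $\tilde F$ is $O(t^ns^{n/2+1})$ for $t\ge1$. Therefore
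$$\Big|F(s,t)-\sum_{j=0}^nb_j(t)s^{j-n/2}\Big|\le Ct^{n+1}s^{n/2+1}e^{Cst}\qquad(t\ge1,\ s\le1).$$

Multiply by $e^{-st^2}$ and integrate against $ds/s$. For large $t$ the remainder contributes at most
$$Ct^{n+1}\int_0^\infty s^{n/2}e^{-st^2/2}\,ds=O(t^{-1}).$$
In the main terms, replacing $s_0$ by $\infty$ causes an exponentially small error, and the result is
$$\sum_{j=0}^n\Gamma(j-n/2)\,t^{n-2j}\,b_j(t).$$
Since $n$ is odd and $b_j$ is even, this is an odd Laurent polynomial in $t$. $\diamondsuit$

*Proof of Theorem B.* We split the integral at $s_0$.

For $s\ge s_0$ and $\xi\ge t/2$ we have $e^{-s\xi}\le e^{-st/4}e^{-s_0\xi/2}$. The spectral gap and (1.5) give
$$|\Theta_{\rm la}(s)|\le n\,e^{-st/4}\operatorname{Tr}e^{-s_0\Delta_t/2}\le Ct^{5n}e^{-st/4}.$$
Since $s_0t=\sqrt t$, the integral over $[s_0,\infty)$ is $o(1)$.

On $(0,s_0]$ write $\Theta_{\rm la}=\Theta_{g,th}-\Theta_{\rm sm}$. The small spectrum lies in $[0,1]$, so $\Theta_{\rm sm}(s)=l\sum(-1)^qq\,m_q+O(s)$ uniformly in $t$. Hence
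$$\operatorname{f.p.}\!\int_0^{s_0}\Theta_{\rm sm}\frac{ds}s=l\sum_q(-1)^qq\,m_q(\log s_0+\gamma)+o(1).$$

The function $\operatorname{Str}e^{-s\Delta_t}$ is independent of $s$, since its derivative is the supertrace of an anticommutator of odd operators. By (1.6) it is zero. Thus $\Theta_{g,th}(s)=\operatorname{Tr}(we^{-s\Delta_t})$.

Now apply Lemma 1.1 to the kernel of $e^{-s\Delta_t}$, with $\mu=O(t^2)$. By (G1), the integral of $\operatorname{tr}(w\kappa_s)$ over the ball $|y|<3r$ about a critical point of index $q$ is a function $\vartheta_q(s,t)$ depending only on $n,q,r,\varepsilon$. It is admissible in $s$, by Lemma 1.1 and (H).

By (G2), at points of $Y$ the function $\kappa_s$ is the same as for the operator $\Delta+tL+t^2$ on real-valued forms on $M$. That operator is nonnegative for large $t$, so Lemma 1.1 applies to it as well. We obtain
$$\Theta_{g,th}(s)=l\sum_qm_q\vartheta_q(s,t)+l\,e^{-st^2}F(s,t)+O(t^{4n}e^{-c/s}).$$
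The integral of the error against $ds/s$ over $(0,s_0]$ is $O(t^{4n}e^{-c\sqrt t})$. The middle term is covered by Lemma 4.1. The theorem follows, with
$$c_q(t)=\operatorname{f.p.}\!\int_0^{s_0}\vartheta_q(s,t)\frac{ds}s-(-1)^qq(\log s_0+\gamma).\qquad\diamondsuit$$

### 4.2 A linear comparison theorem

Write $m_\tau(X)=\sum_qm_qX^q$ for the Morse polynomial of $\tau$.

**Corollary C.** *Let $(M_i,\tau_i,\mathcal W_i)$ be finitely many systems of the same odd dimension $n$, with arbitrary fundamental groups and von Neumann algebras. If real numbers $\nu_i$ satisfy $\sum_i\nu_i\dim\mathcal W_i\cdot m_{\tau_i}(X)=0$, then*
$$\sum_i\nu_i\,\mathcal R(M_i,\tau_i,\mathcal W_i)=0 .$$

*Proof.* Choose $r$, and then $\varepsilon$, small enough for all the systems at once. By Theorems A and B there are functions $\tilde c_q(t)$, independent of $i$, with
$$\mathcal R(M_i,\tau_i,\mathcal W_i)-\dim\mathcal W_i\sum_qm_q(\tau_i)\,\tilde c_q(t)\in\mathcal O .$$
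Multiply by $\nu_i$ and add. The functions $\tilde c_q$ cancel, so the constant $\sum\nu_i\mathcal R(M_i,\tau_i,\mathcal W_i)$ lies in $\mathcal O$ and is zero. $\diamondsuit$

### 4.3 Proof of Theorem 2

We compare $M$ with spheres carrying the trivial representation $\mathbb R$.

**Lemma 4.2.** *For $n$ odd, $\mathcal R(S^n,\sigma,\mathbb R)$ does not depend on the generalized triangulation $\sigma$.*

*Proof.* Fix a metric on $S^n$, of volume $V$. The analytic torsion does not involve $\sigma$, so it suffices to show that $\log T_{\rm Re}=\log V$.

The integral cellular cochain complex has torsion-free cohomology $H^*(S^n;\mathbb Z)$. In suitable integral bases it is therefore the direct sum of $\mathbb Z$ in degree $0$, $\mathbb Z$ in degree $n$, and complexes $\mathbb Z\xrightarrow{\,1\,}\mathbb Z$.

Declare these bases orthonormal. The changes of basis have determinant $\pm1$, so $\operatorname{Str}\log G_1=0$. Apply Proposition 2.1 in case (i), with $\theta_0=P_{\mathcal C}\operatorname{Int}$ on harmonic forms, so that $\theta_u$ is the inverse of the map defining $T_{\rm met}$. It shows that $\log T_{\rm comb}$ and $\log T_{\rm met}$ change by opposite amounts, so $\log T_{\rm Re}$ is unchanged.

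For the new scalar product $\Delta^{\rm comb}$ has only the eigenvalues $0$ and $1$, so $\log T_{\rm comb}=0$. The generators of the integral cohomology correspond to the harmonic forms $\pm1$ and $\pm d\mathrm{vol}/V$, of norms $V^{1/2}$ and $V^{-1/2}$. As $n$ is odd, $\log T_{\rm met}=\log V$. $\diamondsuit$

*Proof of Theorem 2.* The sphere $S^n$ has generalized triangulations $\sigma$ and $\sigma_k$, for $0\le k<n$, with
$$m_\sigma=1+X^n,\qquad m_{\sigma_k}=m_\sigma+X^k(1+X).$$
To construct them, start with the height function. For $\sigma_k$, insert a pair of critical points of indices $k$ and $k+1$ [Mi, Lemma 8.2]. Rearrange the function to be self-indexing [Mi, Theorem 4.8]. Then take a metric that is Euclidean in Morse charts, and perturb it away from the critical points to achieve transversality [Sm].

Since $n$ is odd, $m_\tau(-1)=\chi(M)=0$. So there are integers $\nu_k$ with
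$$m_\tau=(1+X)\sum_{k<n}\nu_kX^k=\sum_{k<n}\nu_k\,(m_{\sigma_k}-m_\sigma).$$
By Corollary C and Lemma 4.2,
$$\mathcal R(M,\tau,\mathcal W)=l\sum_{k<n}\nu_k\big(\mathcal R(S^n,\sigma_k,\mathbb R)-\mathcal R(S^n,\sigma,\mathbb R)\big)=0 .$$
Proposition 2.2 now gives $\log T_{\rm an}=\log T_{\rm Re}$ in $\mathbf D$, for all $g$ and $\tau$.

Finally, suppose that the determinant class condition holds for the Laplacians of some $g$ or of some $\tau$. For $0<\xi\le1$ we have $\int_1^\infty e^{-s\xi}ds/s=-\log\xi+O(1)$. So the condition makes $\int_1^\infty(\operatorname{Tr}e^{-s\Delta_q}-\beta_q)\,ds/s$ finite for those Laplacians. By (2.4) and (1.3), the corresponding torsion lies in $\mathbb R\subset\mathbf D$. The equality just proved holds for every pair $(g,\tau)$, and $T_{\rm met}$ is always a positive real number. Hence $\log T_{\rm an}$ and $\log T_{\rm Re}$ are real for all $g$ and $\tau$. $\diamondsuit$
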